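\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cartan}{\mathsf{T}}
\newcommand{\SO}[1]{\mathsf{SO}(#1)}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Stratification Theorem for Inertia Spaces]{A Short Proof of the Stratification Theorem for Inertia Spaces of Compact Lie Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farsi, Pflaum, and Seaton proved that the loop space and the inertia space of a
compact Lie group action are Whitney stratified by orbit Cartan type. We give a
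short proof of their theorem. We show that the stratification is determined by the
orbit type and one further integer, and that in an exponential slice the level sets
of this invariant are products of a ball with semialgebraic cones. The de Rham
theorem for the inertia space follows from the same local picture.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec-Intro}

Let a compact Lie group $G$ act smoothly on a manifold $M$, with orbit space $X$.
The pairs $(h,x)\in G\times M$ with $hx=x$ form the \emph{loop space} $\Lambda M$,
and its quotient by $G$ is the \emph{inertia space} $\Lambda X$. For a locally free
action, $\Lambda X$ is the orbifold on which Kawasaki formulated his signature
theorem \cite{Kaw}. For a general action both spaces are singular. They occur in the
work of Brylinski \cite{Bry} and Block--Getzler \cite{BlGe} on the cyclic homology
of convolution algebras, and they are instances of a groupoid construction of
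Lupercio--Uribe \cite{LuUr}.

In \cite[Thm.~4.1]{FPSa}, Farsi, Pflaum, and Seaton proved that $\Lambda M$ and
$\Lambda X$ carry explicit Whitney stratifications, called the stratifications by
\emph{orbit Cartan type}. The stratum through a point is defined from a slice and
from a partition of a Cartan subgroup of the isotropy group. Their proof takes
seventeen lemmas and propositions, many of which serve to compare these choices at
different points and to control the action of normalizers on the partitions. The
same authors later constructed a modified, generally coarser, stratification which
extends to proper Lie groupoids \cite{FPSb}. That construction also proceeds by
partitioning Cartan subgroups.

The purpose of this paper is to prove the theorem of \cite{FPSa}, for the original
stratification and in full generality, without any such comparison. To a loop
$p=(h,x)$ we attach the space $\fa_p$ of those elements of the Lie algebra of $G$
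whose vector fields vanish at all fixed points of $h$ in a tube around $Gp$. The
\emph{type} of $p$ consists of its orbit type and the integer $\dim\fa_p$. It
involves no choices, so it partitions $\Lambda M$ globally. The types of the loops
near $p$ are computed from the identity $Q^{he^\xi}=Q^h\cap Q^\xi$ for fixed point
sets in a tube $Q$, and turn out to be unchanged by dilations of a slice and by
translations along a linear subspace. The axioms of a Whitney stratification can be
read off from this. Cartan subgroups enter once, when we check that our strata are
those of \cite{FPSa}, and we need only that they contain the identity component of
the center. As a by-product, the stratification of $\Lambda M$ is smoothly locally
trivial with conical fibers in the sense of \cite{Zim}, which is stronger than
Whitney's condition B.

Several ingredients have precedents. The identity above is familiar from
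localization in equivariant cohomology, cf.~\cite{BlGe}, and the embedding by which
we prove it is the local step of the Mostow--Palais embedding theorem. Splitting off
a stratum as a factor is the classical way to treat orbit types
\cite[Sec.~4.3]{Pfl}, \cite{Gia} and zero levels of momentum maps \cite{SjLe,Zim}.
Passing to the quotient by a Hilbert map and semialgebraic geometry goes back to
Bierstone \cite{Bie}. This last device, the dilations of an exponential slice, and
the observation from \cite{Sch80} that a slice representation inside a tube is
determined by its isotropy group are all used in \cite{FPSa}. What we add is the
invariant $\dim\fa_p$ and the product structure of its level sets. No result of
\cite{FPSa} or \cite{FPSb} is used in the proofs.

Section \ref{sec-Prelim} fixes terminology and lists the standard results we need.
In Section \ref{sec-Inertia} we define the type and determine its level sets in a
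slice. Section \ref{sec-Strat} states the main result, Theorem \ref{thm-Main},
illustrates it by two examples, and proves it. Section \ref{sec-deRham}, which is
not needed for the main result, recovers the de Rham theorem of \cite{FPSa}.


\section{Preliminaries}
\label{sec-Prelim}

Our terminology is that of \cite[Chap.~1]{Pfl}. A \emph{decomposition} of a space is
a locally finite partition into locally closed pieces which are smooth manifolds and
satisfy the \emph{condition of frontier}: $R\cap\overline S\neq\emptyset$ implies
$R\subseteq\overline S$. A \emph{stratification} assigns a set germ to each point in
such a way that, locally, these are the germs of the pieces of a decomposition. A
reduced differentiable space with a stratification is a \emph{differentiable
stratified space} if its structure sheaf restricts on each stratum to the sheaf of
smooth functions. In that case the strata are embedded submanifolds in every singular
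chart, because local coordinates on a stratum extend to the ambient Euclidean space.

A pair of strata $(R,S)$ satisfies \emph{Whitney's condition B} at $p\in R$ if the
following holds in a chart. Whenever $r_i\in R$ and $s_i\in S$ tend to $p$, the lines
$\R(s_i-r_i)$ tend to a line $\ell$, and the spaces $T_{s_i}S$ tend to a space $T$,
one has $\ell\subseteq T$. The choice of chart is immaterial \cite[Sec.~1.4]{Pfl}.

Throughout, $G$ is a compact Lie group, and its Lie algebra $\g$ carries an invariant
inner product. We write $Z(K)$ for the center and $K^\circ$ for the identity component
of a group $K$. If $Q$ is a $G$-manifold, then $Q^k$ is the fixed point set of
$k\in G$, and $Q^\xi$ is the zero set of the vector field generated by $\xi\in\g$.
Modules are finite dimensional. We use the following standard facts.

\begin{enumerate}[(F1)]
\item \emph{Slices} (\cite[Chaps.~II, IV, VI]{Bre72}, \cite[Chap.~4]{Pfl}).
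Let $p$ be a point of a $G$-manifold $P$, let $H=G_p$, and let
$N_p=T_pP/T_p(Gp)$. A \emph{linear slice} at $p$ is an $H$-invariant submanifold
$V\ni p$, equivariantly diffeomorphic to $N_p$, such that $G\times_HV\to P$ is a
diffeomorphism onto an open set. This set $GV\cong G\times_HN_p$ is called a
\emph{tube}. For an invariant metric, the exponential map takes every small ball
in $T_p(Gp)^\perp\cong N_p$ to a linear slice. An $H$-module has finitely many
orbit types.

\item \emph{Modules} (\cite[Sec.~III.4]{BrDi}).
If $H\le G$ is closed, then every $H$-module is an $H$-submodule of a $G$-module,
and $H$ is the isotropy group of a vector in a $G$-module.

\item \emph{Semialgebraic sets} (\cite[Chaps.~2, 8]{BCR}, \cite[Chap.~3, \S4]{OnVi}).
Compact linear groups are real algebraic. A set defined from semialgebraic sets by a
first order formula is semialgebraic. A semialgebraic set $A$ has finitely many
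connected components, all semialgebraic. If $0\in\overline A$, there is an analytic
curve $\gamma$ with $\gamma(0)=0$ and $\gamma(t)\in A$ for small $t>0$.

\item \emph{Invariants} (\cite{Sch75}, \cite[Sec.~4.4]{Pfl}).
Let $N$ be a module of a compact Lie group $H$. The algebra $\R[N]^H$ has finitely
many homogeneous generators. The map $\sigma\colon N\to\R^n$ which they form embeds
$H\backslash N$ as a closed subset, and every invariant smooth function is a smooth
function of $\sigma$. Thus $\sigma$ induces a singular chart of $H\backslash N$.
\end{enumerate}

We will verify condition B by means of the following well-known fact, due in
essence to Whitney and {\L}ojasiewicz.

\begin{lemma}
\label{lem-Whitney}
Let $O\subseteq\R^a$ be open and nonempty, and let
$D\subseteq\R^b\smallsetminus\{0\}$ be a semialgebraic set such that $O\times D$ is a
smooth submanifold. Then the pair $(O\times\{0\},O\times D)$ satisfies condition B.
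\end{lemma}

\begin{proof}
As a fiber of the submersion $O\times D\to O$, the set $D$ is a submanifold. A vector
$(o',y)-(o,0)$ with $y\in D$ has length at least $|y|$, and its distance from the
tangent space $\R^a\oplus T_yD$ is $\dist(y,T_yD)$. So it suffices to show that
$\dist(y,T_yD)/|y|\to0$ as $y\to0$ in $D$. Otherwise, for some $\delta>0$, the origin
lies in the closure of $A=\{y\in D\mid\dist(y,T_yD)\ge\delta|y|\}$. Tangent vectors
are limits of rescaled secants, so $A$ is semialgebraic by (F3). Take an analytic
curve $\gamma(t)=ct^m+O(t^{m+1})$, with $c\ne0$ and $m\geq1$, lying in $A$ for small
$t>0$. Then $t\gamma'(t)/m$ is tangent to $D$ at $\gamma(t)$ and differs from
$\gamma(t)$ by $O(t^{m+1})$, a contradiction.
\end{proof}


\section{The Inertia Space and the Type of a Loop}
\label{sec-Inertia}

Let $M$ be a smooth $G$-manifold, and let $G$ act on $P=G\times M$ by
$g(k,y)=(gkg^{-1},gy)$. A point $q=(k,y)$ is a \emph{loop} if $ky=y$, or equivalently
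if $k\in G_q$. In that case $k$ is central in $G_q$. The loops form a closed invariant
set $\Lambda M\subseteq P$. We write $\Lambda X=G\backslash\Lambda M$, and $\varrho$
for the orbit map. The smooth functions on $\Lambda M$ are the local restrictions of
smooth functions on $P$, and those on $\Lambda X$ are induced by the invariant ones.

\begin{definition}
For a loop $p=(h,x)$, put $Q_p=G\times_{G_p}N_p$ and
\[
  \fa_p=\{\eta\in\g\mid Q_p^h\subseteq Q_p^\eta\}.
\]
The \emph{type} of $p$ is the pair $\tau(p)=\big((G_p),\dim\fa_p\big)$, where $(G_p)$
is the conjugacy class of $G_p$. The set of loops of type $\alpha$ is denoted by
$\Lambda_\alpha$.
\end{definition}

The set $\fa_p$ is a linear subspace of the Lie algebra $\g_p$ of $G_p$. It can be
computed in any $G$-manifold isomorphic to $Q_p$, in particular in any tube around
$Gp$. Since $Q_{gp}\cong Q_p$, we have $\fa_{gp}=\operatorname{Ad}_g\fa_p$, so
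$\tau$ is $G$-invariant.

For the rest of this section, fix a loop $p=(h,x)$ and a linear slice $V$ at $p$.
Put $H=G_p$ and $Q=GV$, and let $\h$ be the Lie algebra of $H$.

\subsection{Fixed Points in a Tube}

\begin{lemma}
\label{lem-Tube}
\begin{enumerate}[\upshape(i)]
\item There is an $\varepsilon>0$ such that $Q^{he^\xi}=Q^h\cap Q^\xi$ for all
$\xi\in\h$ with $|\xi|<\varepsilon$.
\item The Lie algebra of a torus in $G$ is a finite union of semialgebraic sets on
each of which $\xi\mapsto Q^\xi$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), choose a $G$-module $E_1\supseteq N_p$ and a vector $u$ with $G_u=H$ in a
$G$-module $E_2$. Then $[g,v]\mapsto(gv,gu)$ is an equivariant injection of
$Q\cong G\times_HN_p$ into $E_1\oplus E_2$. It therefore suffices to prove both
statements for a unitary $G$-module $E$ in place of $Q$.

(i) Since $h$ is central in $H$, the operators $h$ and $\xi$ on $E$ are simultaneously
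diagonalizable. If $\lambda$ and $i\theta$ are their eigenvalues on a common
eigenvector, then $he^\xi$ acts on it by $\lambda e^{i\theta}$. There are finitely
many $\lambda$, and $|\theta|$ is at most a constant times $|\xi|$. Hence, for
$|\xi|$ small, $\lambda e^{i\theta}=1$ only if $\lambda=1$ and $\theta=0$.

(ii) The space $E^\xi$ depends only on which of the finitely many weights of the
torus on $E$ vanish at $\xi$.
\end{proof}

Decrease $\varepsilon$ so that, on the ball $|\xi|<\varepsilon$ in $\g$, the map
$\xi\mapsto e^\xi$ is an open embedding and $e^\xi\in H$ implies $\xi\in\h$. Then
\[
  V_\varepsilon=\{(he^\xi,y)\in V\mid \xi\in\g,\ |\xi|<\varepsilon\}
\]
is an $H$-invariant open neighborhood of $p$ in $V$.

\begin{lemma}
\label{lem-Type}
Let $q=(he^\xi,y)\in V_\varepsilon$ with $|\xi|<\varepsilon$, and let $K=G_q$, with
Lie algebra $\fk$.
\begin{enumerate}[\upshape(i)]
\item The point $q$ is a loop if and only if $h\in K$ and $\xi\in\fk$. In that case
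$\xi$ belongs to the Lie algebra of the torus $Z(K)^\circ$.
\item If $q$ is a loop, then $\tau(q)$ depends only on $K$ and on the set
$Q^h\cap Q^\xi$.
\item The point $q$ lies in $\Lambda_{\tau(p)}$ if and only if $K=H$ and
$\xi\in\fa_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $q\in V$, we have $K\le H$. If $he^\xi\in K$, then $e^\xi\in H$, so
$\xi\in\h$, and $q\in Q^h\cap Q^\xi$ by Lemma \ref{lem-Tube}(i). The converse is
clear. As $K$ centralizes both $h$ and $he^\xi$, it fixes $\xi$, which gives the last
assertion.

(ii) There are isomorphisms of $K$-modules
\[
  \g/\fk\oplus N_q\;\cong\;T_qQ\;\cong\;\g/\h\oplus N_p ,
\]
the second one coming from the bundle $Q\to G/H$. By complete reducibility, $K$
determines $N_q$ up to isomorphism, and hence it determines the $G$-manifold $Q_q$.
For each $K$ which occurs, fix a tube $Q(K)\subseteq Q$ around one point of $V$ with
isotropy group $K$, taking $Q(H)=Q$. Then $Q_q\cong Q(K)$, and Lemma
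\ref{lem-Tube}(i) yields
\begin{equation}
\label{eq-aq}
  \fa_q=\{\eta\in\g\mid Q(K)\cap Q^h\cap Q^\xi\subseteq Q^\eta\}.
\end{equation}

(iii) A closed subgroup of $H$ which is conjugate to $H$ has the same dimension and
number of components, so it equals $H$. Together with (i) and $\fa_p\subseteq\h$,
this shows that either condition makes $q$ a loop with $K=H$. For such a loop,
\eqref{eq-aq} gives $\fa_q\supseteq\fa_p+\R\xi$, and it gives $\fa_q=\fa_p$ if
$\xi\in\fa_p$. Thus $\dim\fa_q=\dim\fa_p$ exactly when $\xi\in\fa_p$.
\end{proof}

\subsection{The Types in an Exponential Slice}
\label{subsec-Model}

Give $P$ the product of the bi-invariant metric on $G$ and an invariant metric on
$M$. Identify $T_pP$ with $\g\oplus T_xM$ by left translation, and $N_p$ with
$T_p(Gp)^\perp$. Writing $v=(\xi_v,w_v)$ for $v\in N_p$, the exponential map becomes
\[
  \phi(v)=(he^{\xi_v},\exp_xw_v).
\]
We now take $V$ to be the image under $\phi$ of a small ball, so that
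$G_{\phi(v)}=H_v$ on this ball. Since $\xi_v$ is linear in $v$, the set
\[
  F=\{v\in N_p^H\mid\xi_v\in\fa_p\}
\]
is a linear subspace, and $N_p=F\oplus F^\perp$ as $H$-modules. Choose open balls
$B_F\subseteq F$ and $B_\perp\subseteq F^\perp$ around the origin, so small that
$B=B_F\times B_\perp$ lies in the ball defining $V$ and $|\xi_v|<\varepsilon$ on $B$.
From now on $\phi$ is restricted to $B$. It identifies $G\times_HB$ with an invariant
open neighborhood $U$ of $p$ in $P$. We call $L\subseteq B_\perp$ a \emph{cone} if
$tL\subseteq L$ for $0<t\le1$.

\begin{proposition}
\label{prop-Model}
Only finitely many types occur in $U$. For each of them,
\[
  \phi^{-1}(\Lambda_\alpha)=B_F\times L_\alpha
\]
with a semialgebraic cone $L_\alpha\subseteq B_\perp$. Moreover,
$L_{\tau(p)}=\{0\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-Type}(i), $\phi^{-1}(\Lambda M)$ is the union of the sets
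\[
  C_K=\{v\in B\mid H_v=K,\ \xi_v\in\fk\},
\]
where $K$ runs through the isotropy groups of the $H$-module $N_p$ which contain $h$.
Each $C_K$ is semialgebraic by (F3), applied to the images of $H$ and $K$ in the
orthogonal group of $N_p$. For $v\in C_K$, the element $\xi_v$ lies in the Lie algebra
of the torus $Z(K)^\circ$. By Lemmas \ref{lem-Tube}(ii) and \ref{lem-Type}(ii), $C_K$
is therefore a finite union of semialgebraic sets on which $\tau\circ\phi$ is
constant. The $H$-saturations of these sets are again semialgebraic and of constant
type, and there are finitely many $K$ up to conjugacy in $H$. So finitely many types
occur, and each $\phi^{-1}(\Lambda_\alpha)$ is semialgebraic.

Next let $v\in C_K$, and suppose that $v'=tv+f\in B$ with $t>0$ and $f\in F$. Since
$H$ fixes $f$, we have $H_{v'}=K$. By the definition of $F$, the vector field of
$\xi_f$ vanishes on $Q^h$. In particular it vanishes at $\phi(v)$, so
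$\xi_{v'}=t\xi_v+\xi_f\in\fk$ and $v'\in C_K$. For the same reason,
\[
  Q^h\cap Q^{\xi_{v'}}=Q^h\cap Q^{\xi_v}.
\]
By Lemma \ref{lem-Type}(ii), $\phi(v')$ has the same type as $\phi(v)$. This shows
that $\phi^{-1}(\Lambda_\alpha)$ is the product of $B_F$ with a cone. Finally, Lemma
\ref{lem-Type}(iii) says that $\phi^{-1}(\Lambda_{\tau(p)})=F\cap B$.
\end{proof}


\section{The Orbit Cartan Type Stratification}
\label{sec-Strat}

\subsection{Definition of the Stratification}

We recall the definition from \cite[Sec.~4.1]{FPSa}. Let $p=(h,x)$ be a loop and
$H=G_p$. Choose a linear slice $V$ at $p$ and a \emph{Cartan subgroup $\cartan$ of
$H$ associated to $h$}. The latter is a closed, topologically cyclic subgroup of
finite index in its normalizer in $H$, such that $h\in\cartan$ and $h\cartan^\circ$
generates $\cartan/\cartan^\circ$; such subgroups exist by
\cite[IV.~Prop.~4.2]{BrDi}. Let $\cartan^*$ be the connected component of $h$ in
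$\{t\in\cartan\mid(GV)^t=(GV)^h\}$. The \emph{orbit Cartan type} germs of $\Lambda M$
and $\Lambda X$ are
\begin{equation}
\label{eq-Germs}
\begin{split}
  \mathcal S_p&=\big[\,G\big(V^H\cap(\cartan^*\times M)\big)\,\big]_p,\\
  \mathcal R_{Gp}&=\big[\,\varrho\big(G(V^H\cap(\cartan^*\times M))\big)\,\big]_{Gp}.
\end{split}
\end{equation}

The first two sentences of the following theorem are the main result of \cite{FPSa}.

\begin{theorem}
\label{thm-Main}
For every compact Lie group $G$ and every smooth $G$-manifold $M$, the germs
\eqref{eq-Germs} are independent of all choices and define stratifications of
$\Lambda M$ and $\Lambda X$. With these, $\Lambda M$ and $\Lambda X$ are
differentiable stratified spaces satisfying Whitney's condition B.

The stratification of $\Lambda X$ is induced by its decomposition into the connected
components of the sets $\varrho(\Lambda_\alpha)$, and that of $\Lambda M$ by its
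decomposition into the preimages of these components.
\end{theorem}

\subsection{Examples of the Stratification}

\subsubsection{Abelian Groups}
If $G$ is abelian and $p=(h,x)$ is a loop, then $G_p=G_x$ and $N_p=\g\oplus N_x$.
Hence $\fa_p$ consists of the elements of $\g_x$ which annihilate $N_x^h$.

\subsubsection{Rotations of $\R^3$}
Let $\SO3$ act on $\R^3$. The loop $(e,0)$ is the only one fixed by the whole group,
and the loops $(h,0)$ with $h$ a half turn have isotropy group $\mathsf O(2)$. Every
other loop $p=(h,x)$ has a circle as its isotropy group, and the isotropy groups in
$Q_p$ are then the trivial group and the circles. If $h=e$, it follows that
$\fa_p=0$. If $h\ne e$, then $h$ lies in only one circle, so $\dim\fa_p=1$. These four
types are the four pieces found in \cite[Sec.~4.2]{FPSa}.

\subsection{Proof of Theorem \ref{thm-Main}}

Call the connected components $\widehat S$ of the sets $\varrho(\Lambda_\alpha)$, and
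their preimages $S\subseteq\Lambda M$, \emph{pieces}. We show that the pieces form
decompositions, that they have the germs \eqref{eq-Germs}, and that they satisfy
condition B.

Let $p$ be any loop, let $R$ be the piece containing it, and use the notation of
Subsection \ref{subsec-Model}. A connected subset of $\phi^{-1}(\Lambda_\alpha)$ is
mapped into a single piece. Hence, for a piece $S\subseteq\Lambda_\alpha$, the set
$\phi^{-1}(S)$ is a union of connected components of $B_F\times L_\alpha$. By
Proposition \ref{prop-Model} and (F3), it follows that only finitely many pieces meet
$U$, and that
\begin{equation}
\label{eq-Pieces}
  S\cap U\cong G\times_H(B_F\times L_S),\qquad L_R=\{0\},
\end{equation}
where each $L_S$ is an $H$-invariant semialgebraic cone.

\begin{proposition}
\label{prop-Decomp}
The pieces form decompositions of $\Lambda M$ and $\Lambda X$, with respect to which
both are differentiable stratified spaces.
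\end{proposition}

\begin{proof}
We have just seen that the partitions are locally finite. By \eqref{eq-Pieces},
$R\cap U\cong G/H\times B_F$ is a closed submanifold of $U$, and $\varrho\circ\phi$
maps $B_F$ homeomorphically onto the set $\widehat R\cap\varrho(U)$, which is closed
in $\varrho(U)$. The smooth functions on $\varrho(U)$ are the $H$-invariant smooth
functions on $B$. Their restrictions to $B_F$ are exactly the smooth functions on
$B_F$, because the projection $B\to B_F$ is $H$-invariant. The same holds over open
subsets. As $p$ is arbitrary, every piece is locally closed, and the restricted
structure sheaf makes it a smooth manifold. The dimension is constant on $\widehat R$
by connectedness, and therefore also on $R$, where it is larger by $\dim G/H$.

Suppose that $p\in\overline S$. By \eqref{eq-Pieces} we have $0\in\overline{L_S}$, and
therefore $R\cap U\subseteq\overline S$. Thus the invariant set $R\cap\overline S$ is
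open as well as closed in $R$. Since $\widehat R$ is connected,
$R\subseteq\overline S$. This is the condition of frontier in $\Lambda M$. It passes
to $\Lambda X$ because $\varrho$ is open, so that $\overline S$ is the preimage of
the closure of $\widehat S$.
\end{proof}

\begin{proposition}
\label{prop-Germs}
For every choice of $V$ and $\cartan$ in \eqref{eq-Germs}, one has
$\mathcal S_p=[R]_p$ and $\mathcal R_{Gp}=[\widehat R]_{Gp}$.
\end{proposition}

\begin{proof}
Here $V$ is an arbitrary linear slice, as is allowed in Lemmas \ref{lem-Tube} and
\ref{lem-Type}. Put $Q=GV$ and $A=V^H\cap(\cartan^*\times M)$. We claim that
\begin{equation}
\label{eq-Claim}
  A\cap V_\varepsilon=\Lambda_{\tau(p)}\cap V_\varepsilon .
\end{equation}
Let $q=(he^\xi,y)\in V_\varepsilon$ with $|\xi|<\varepsilon$. If $q\in A$, then
$G_q=H$ and $he^\xi\in\cartan^*\subseteq H$. So $\xi\in\h$ and
$Q^h=Q^{he^\xi}=Q^h\cap Q^\xi$, which means that $\xi\in\fa_p$. By Lemma
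\ref{lem-Type}(iii), $q\in\Lambda_{\tau(p)}$.

Conversely, let $q\in\Lambda_{\tau(p)}$. By Lemma \ref{lem-Type}, $G_q=H$, and $\xi$
lies both in $\fa_p$ and in the Lie algebra of $Z(H)^\circ$. The connected group
$Z(H)^\circ$ normalizes $\cartan$, and $\cartan$ has finite index in its normalizer,
so $Z(H)^\circ\subseteq\cartan$. Hence the path $he^{t\xi}$, $0\le t\le1$, runs in
$\cartan$. Along it, $Q^{he^{t\xi}}=Q^h\cap Q^{t\xi}=Q^h$. Therefore
$he^\xi\in\cartan^*$ and $q\in A$, which proves \eqref{eq-Claim}.

Both $A$ and $V_\varepsilon$ are $H$-invariant subsets of the slice $V$. Thus
\eqref{eq-Claim} gives
\[
  GA\cap GV_\varepsilon=G(A\cap V_\varepsilon)=\Lambda_{\tau(p)}\cap GV_\varepsilon .
\]
Also $\Lambda_{\tau(p)}\cap U=R\cap U$ by Proposition \ref{prop-Model} and
\eqref{eq-Pieces}. So $GA$ and $R$ agree on the invariant open neighborhood
$GV_\varepsilon\cap U$ of $p$, and both assertions follow.
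\end{proof}

\begin{proposition}
\label{prop-WhitneyB}
The decompositions of $\Lambda M$ and $\Lambda X$ satisfy Whitney's condition B.
\end{proposition}

\begin{proof}
Let $S\ne R$ be a piece with $p\in\overline S$, so that $0\notin L_S$. For a small
ball $O$ around the origin in $\h^\perp\subseteq\g$, the map
$(\zeta,v)\mapsto e^\zeta\phi(v)$ is a diffeomorphism from $O\times B$ onto a
neighborhood of $p$ in $P$. In this chart, $R$ and $S$ become
\[
  (O\times B_F)\times\{0\}\qquad\text{and}\qquad(O\times B_F)\times L_S .
\]
For the quotient, let $\sigma\colon F^\perp\to\R^n$ be formed by homogeneous
generators of $\R[F^\perp]^H$ of positive degree. Together with linear coordinates on
$F$ they generate $\R[N_p]^H$. By (F4), $\operatorname{id}_F\times\sigma$ induces a
singular chart of $\varrho(U)\cong H\backslash B$. In this chart, $\widehat R$ and
$\widehat S$ become
\[
  B_F\times\{0\}\qquad\text{and}\qquad B_F\times\sigma(L_S).
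\]
The sets $L_S$ and $\sigma(L_S)$ are semialgebraic and do not contain the origin, and
all four products are submanifolds by Proposition \ref{prop-Decomp}. So Lemma
\ref{lem-Whitney} applies in both cases.
\end{proof}

Propositions \ref{prop-Decomp}, \ref{prop-Germs}, and \ref{prop-WhitneyB} together
prove Theorem \ref{thm-Main}. Since the $L_S$ are cones, the first chart in the last
proof also exhibits the smooth local triviality with conical fibers mentioned in the
introduction.


\section{The De Rham Theorem for the Inertia Space}
\label{sec-deRham}

The description \eqref{eq-Pieces} also supplies the geometric input for the de Rham
theorem \cite[Thm.~5.1]{FPSa}. The homotopy argument below is the one used there,
which is modeled on \cite{Sja}.

A \emph{differential $k$-form} on an open set $W\subseteq\Lambda X$ is a family of
$k$-forms on the manifolds $W\cap\widehat S$ whose pullbacks to the pieces $S$ are
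the restrictions of a single invariant $k$-form $\omega$, defined on an invariant
neighborhood of $\varrho^{-1}(W)$ in $P$. An invariant form $\omega$ represents such
a family exactly when its restriction to each piece is basic. Invariant partitions of
unity show that the $k$-forms constitute a fine sheaf $\Omega^k$ on $\Lambda X$, and
the exterior derivative makes $\Omega^\bullet$ a complex.

\begin{theorem}
The cohomology of $\Omega^\bullet(\Lambda X)$ is naturally isomorphic to the real
singular and \v Cech cohomology of $\Lambda X$. It is finite dimensional if $X$ is
compact.
\end{theorem}

\begin{proof}
On $U\cong G\times_HB$, consider the equivariant maps $m_t[g,v]=[g,tv]$ for
$0\le t\le1$, and the Euler vector field $\mathcal E$ which generates them. By
\eqref{eq-Pieces}, $m_t$ preserves every $S\cap U$ for $t>0$, while $m_0$ retracts
$U$ onto $Gp$. Hence $Gp$ has arbitrarily small contractible neighborhoods
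$\varrho(U\cap\Lambda M)$ in $\Lambda X$, and $\mathcal E$ is tangent to the pieces.
The usual homotopy operator
\[
  \mathcal K\omega=\int_0^1 t^{-1}\,m_t^*(i_{\mathcal E}\omega)\,dt
\]
preserves invariant smooth forms on $U$ and satisfies
$\omega-m_0^*\omega=d\mathcal K\omega+\mathcal Kd\omega$. The restriction of
$\mathcal K\omega$ to a piece $S$ is given by the same formula in terms of
$\omega|_S$. So it is basic if $\omega|_S$ is basic, and zero if $\omega|_S$ is zero.
If $\omega|_R$ is basic, then $m_0^*\omega$ is zero in positive degree and constant
in degree zero. It follows that $\Omega^\bullet$ is a fine resolution of the constant
sheaf $\R$.

On a paracompact, locally contractible space, the cohomology of this sheaf agrees
with \v Cech and singular cohomology \cite[Chap.~III]{Bre97}. If the space is also
compact, it is finite dimensional in each degree \cite[Sec.~II.17]{Bre97}. Finally,
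$\Lambda X$ is compact when $X$ is, and $\Omega^k=0$ for $k>\dim P$.
\end{proof}


\end{document}
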